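\documentclass[11pt]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\op}{\mathopen]}
\newcommand{\cl}{\mathclose[}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Generic simplicity of ellipses by Sturm-Liouville theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In this note, we give a short and elementary proof of the following theorem
of L.~Hillairet and C.~Judge \cite{HJ26}. Up to a similarity, which does not
affect multiplicities, every ellipse is one of the domains
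\[
\Ecal_h\,:=\,\{(x,y)\,:\,h^2x^2+y^2<1\},\qquad h\in\op 0,1].
\]

\begin{thm}\label{thm:main}
For all but countably many $h\in\op 0,1]$, every eigenvalue of the Dirichlet
Laplacian on $\Ecal_h$ is simple, and so is every eigenvalue of the Neumann
Laplacian.
\end{thm}

H.~Hezari and S.~Zelditch \cite{HZ} had conjectured the generic bound $2$ on
the multiplicities. The only earlier proof of Theorem \ref{thm:main} that we
know of is the one in \cite{HJ26}, which builds on \cite{HJ11}. It follows
each analytic eigenvalue branch to both ends of the family. At $h=1$,
Siegel's transcendence theorem for Bessel functions shows that two identical
branches must have opposite parity in $y$. As $h\to0$, semiclassical
non-concentration estimates show that each branch tends to a `threshold',
that is, an eigenvalue of the minor axis, and the even thresholds differ from
the odd ones. The Neumann condition requires a further analysis near the tips
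of the ellipse.

We keep from \cite{HJ11,HJ26} the idea of telling analytic branches apart by
their thresholds, but we construct the branches in elliptic coordinates. Each
branch then carries a parity, a radial index and an angular index, and two
observations finish the proof. First, the min-max principle on an interval
gives the threshold of each branch, and the threshold determines the parity
and the radial index. Second, two branches that differ only in the angular
index never meet, because Sturm-Liouville eigenvalues are simple. The argument
uses no semiclassical analysis, no transcendence and no information about the
disk, and it is the same for both boundary conditions.

The tools are classical. The separation of variables is due to
\'E.~Mathieu \cite{Mathieu}. The eigenvalues of a fixed ellipse are described
as intersections of radial and angular eigenvalue curves in \cite{vZR,HZ}, and
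A.~Neves \cite{Neves} proved, for the Dirichlet condition, that each such pair
of curves meets exactly once. This is a case of Klein's oscillation theorem,
which we reprove below. Expansions of the Dirichlet modes at large
eccentricity can be found in \cite{TT,vZR}, and X.~Liu and L.~Zhang \cite{LZ}
use elliptic coordinates to study how the lowest eigenvalues vary with $h$.
Our contribution is to show that these tools suffice for
Theorem \ref{thm:main}. Since we rely on exact separation, we do not address
the additional results of \cite{HJ26} on other ovals and on ellipsoids.

The note is organized as follows. In \S\ref{sec:line}, we recall how
Sturm-Liouville eigenvalues depend on parameters. In \S\ref{sec:separation},
we bound the multiplicities of an ellipse in terms of two such problems. In
\S\ref{sec:limits}, we construct the branches, find their limits, and deduce
Theorem \ref{thm:main}.

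\section{A one-dimensional perturbation lemma}\label{sec:line}

Let $P\subset\R^2$ be open and let $V:\R\times P\to\R$ be real-analytic. For
$p\in P$, consider $-\partial_x^2+V(x,p)$ on $[0,\ell]$, with a fixed choice
of Dirichlet or Neumann condition at each endpoint. This operator has an
orthonormal basis of real eigenfunctions $(\psi_n)_{n\geq1}$, and its
eigenvalues $\mu_1(p)\leq\mu_2(p)\leq\cdots$ are given by the min-max
principle. In particular, each $\mu_n$ is continuous. The following lemma and
its proof are standard (compare \cite[Chapter 2]{PT}).

\begin{lem}\label{lem:SL}
Each eigenvalue $\mu_n(p)$ is simple, the function $\mu_n$ is real-analytic
on $P$, and
\[
\partial_p\mu_n\,=\,\int_0^\ell(\partial_pV)\,\psi_n^2\,dx.
\]
\end{lem}

\begin{proof}
Let $w(x,\mu,p)$ solve $w''=(V-\mu)w$, with $(w,w')$ equal at $x=0$ to $(0,1)$
or $(1,0)$ according to the condition imposed there. Let $D(\mu,p)$ be
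$w(\ell)$ or $w'(\ell)$ according to the condition at $\ell$. The function $D$
is real-analytic, and the zeros of $D(\cdot,p)$ are the eigenvalues. Each
eigenfunction is a multiple of $w$, and so the eigenvalues are simple.

Let a dot denote the partial derivative in $\mu$ or in a coordinate of $p$.
The equation gives $(w'\dot w-w\dot w')'=(\dot\mu-\dot V)w^2$. Integrating,
we find that at a zero of $D$
\[
c\,\partial_\mu D\,=\,\int_0^\ell w^2\,dx\,>\,0,\qquad
c\,\partial_pD\,=\,-\int_0^\ell(\partial_pV)\,w^2\,dx,
\]
where $c$ is $w'(\ell)$ or $-w(\ell)$, respectively. Since $\mu_n$ is
continuous, the analytic implicit function theorem gives the remaining claims.
\end{proof}

\section{Separating variables on a fixed rectangle}\label{sec:separation}

From now on, we fix either the Dirichlet or the Neumann condition on the
ellipse. For $h<1$, write $h=\tanh t$ with $t\in\op0,\infty\cl$, and set
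$\Omega_t:=t^{-1}\sinh t\cdot\Ecal_h$. This ellipse has semi-axes
$t^{-1}\cosh t$ and $t^{-1}\sinh t$. We say that a function $u$ has parity
$\sigma\in\{+,-\}$ if $u(x,-y)=\sigma\,u(x,y)$.

For each parity $\sigma$, each $E\in\R$ and each $t>0$, define the radial and
angular operators
\begin{align*}
A\,&:=\,-\partial_s^2-E\cosh^2(ts)&&\text{on }[0,1],\\
B\,&:=\,-t^2\,\partial_\theta^2+E\cos^2\theta&&\text{on }[0,\pi].
\end{align*}
At $s=1$, we impose the condition chosen on the ellipse. At $s=0$, $\theta=0$
and $\theta=\pi$, we impose the Neumann condition if $\sigma=+$ and the
Dirichlet condition if $\sigma=-$. Lemma \ref{lem:SL} applies to $A$ and to
$t^{-2}B$, with $p=(E,t)$. We denote the eigenvalues of $A$ and of $B$ by
\begin{equation}\label{eqn:simple}
a_1^\sigma(E,t)<a_2^\sigma(E,t)<\cdots
\qquad\text{and}\qquad
b_1^\sigma(E,t)<b_2^\sigma(E,t)<\cdots,
\end{equation}
and the corresponding real normalized eigenfunctions by $f_k$ and $g_j$.

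\begin{prop}\label{prop:count}
The multiplicity of an eigenvalue $E$ of $-\Delta$ on $\Omega_t$ is at most
the number of triples $(\sigma,k,j)$ such that
\begin{equation}\label{eqn:match}
a_k^\sigma(E,t)+b_j^\sigma(E,t)\,=\,0.
\end{equation}
\end{prop}

\begin{proof}
Identify $\R^2$ with the complex plane, and define
\[
\Phi(s,\theta)\,:=\,t^{-1}\cosh(ts+i\theta)
\,=\,t^{-1}\big(\cosh(ts)\cos\theta,\ \sinh(ts)\sin\theta\big).
\]
This map sends $[-1,1]\times\R$ onto $\overline{\Omega}_t$, and it sends the
rectangle $R:=[0,1]\times[0,\pi]$ onto $\overline{\Omega}_t\cap\{y\geq0\}$.

The eigenspace of $E$ is the direct sum of its even and odd parts. Let $u$
belong to the part of parity $\sigma$. By elliptic regularity, $u$ is smooth
on $\overline{\Omega}_t$, and so $U:=u\circ\Phi$ is smooth on
$[-1,1]\times\R$. Because $\cosh$ is holomorphic, the chain rule gives
\[
(\partial_s^2+t^2\partial_\theta^2)\,U
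\,=\,|\sinh(ts+i\theta)|^2\,(\Delta u)\circ\Phi
\,=\,-E\,\big(\cosh^2(ts)-\cos^2\theta\big)\,U.
\]
That is, $(A+B)U=0$.

Moreover, $U$ satisfies the boundary conditions of $A$ and $B$ on the sides
of $R$. Indeed, $\Phi$ sends the side $s=1$ into $\partial\Omega_t$, and
there $\partial_s\Phi$ is normal to $\partial\Omega_t$. The reflections
$s\mapsto-s$, $\theta\mapsto-\theta$ and $\theta\mapsto2\pi-\theta$ in the
other three sides all correspond to $y\mapsto-y$, and hence each multiplies
$U$ by $\sigma$. We may therefore integrate by parts on $R$ to obtain
\[
0\,=\,\langle(A+B)U,\,f_k\otimes g_j\rangle
\,=\,(a_k^\sigma+b_j^\sigma)\,\langle U,\,f_k\otimes g_j\rangle.
\]
The products $f_k\otimes g_j$ form an orthonormal basis of
$L^2(R,ds\,d\theta)$. Thus $U|_R$ lies in the closed span of those products
for which \eqref{eqn:match} holds. The linear map $u\mapsto U|_R$ is injective
on functions of parity $\sigma$, and we conclude by summing over the two
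parities.
\end{proof}

\begin{remk}
The map $\Phi$ is never inverted, and so the degeneracy of elliptic
coordinates at the foci causes no difficulty.
\end{remk}

\section{Limits of the branches and generic simplicity}\label{sec:limits}

Define the threshold $T_k^\sigma$ to be the $k^{\rm th}$ eigenvalue of
$-\partial_s^2$ on $[0,1]$ with the boundary conditions of $A$. Explicitly,
for $k\geq1$,
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cc}
 & T_k^+ & T_k^-\\ \hline
\text{Dirichlet on the ellipse} & (k-\tfrac12)^2\pi^2 & k^2\pi^2\\
\text{Neumann on the ellipse} & (k-1)^2\pi^2 & (k-\tfrac12)^2\pi^2
\end{array}
\]
In either row, distinct pairs $(\sigma,k)$ have distinct thresholds.

\begin{prop}\label{prop:branches}
For each triple $(\sigma,k,j)$ and each $t>0$, equation \eqref{eqn:match} has
exactly one real solution $E=E_{k,j}^\sigma(t)$. The function $E_{k,j}^\sigma$
is real-analytic on $\op0,\infty\cl$, and
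\[
\lim_{t\to0}\,E_{k,j}^\sigma(t)\,=\,T_k^\sigma.
\]
\end{prop}

\begin{proof}
Set $F:=a_k^\sigma+b_j^\sigma$ and $T:=T_k^\sigma$. By Lemma \ref{lem:SL}, the
function $F$ is real-analytic on $\R\times\op0,\infty\cl$, and
\begin{equation}\label{eqn:monotone}
\partial_EF\,=\,\int_0^\pi\cos^2\theta\cdot g_j^2\,d\theta
\,-\,\int_0^1\cosh^2(ts)\cdot f_k^2\,ds\,<\,0,
\end{equation}
because the first integral is less than $1$ and the second is at least $1$.

Let $E\geq0$ and $\delta\in\op0,1\cl$. The min-max principle gives
\[
T-E\cosh^2t\,\leq\,a_k^\sigma\,\leq\,T-E
\qquad\text{and}\qquad
0\,\leq\,b_j^\sigma\,\leq\,\Big(\frac{j\pi t}{2\delta}\Big)^2+\delta^2E.
\]
For the last inequality, we test on the span of the first $j$ Dirichlet
eigenfunctions of $-\partial_\theta^2$ on the interval
$|\theta-\pi/2|\leq\delta$, extended by zero, and we use that
$|\cos\theta|\leq\delta$ on this interval. Adding, we obtain
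\begin{equation}\label{eqn:bounds}
T-E\cosh^2t\,\leq\,F(E,t)\,\leq\,
T+\Big(\frac{j\pi t}{2\delta}\Big)^2-(1-\delta^2)\,E.
\end{equation}
In particular, $F(0,t)\geq0$, and $F(E,t)<0$ for large $E$. By
\eqref{eqn:monotone}, the function $F(\cdot,t)$ has exactly one real zero.
This zero is non-negative, and it is real-analytic in $t$ by the implicit
function theorem. For $t<1$, we evaluate \eqref{eqn:bounds} at this zero with
$\delta=\sqrt t$ and find that
\[
\frac{T}{\cosh^2t}\,\leq\,E_{k,j}^\sigma(t)\,\leq\,
\frac{T+j^2\pi^2t/4}{1-t}.
\]
Both bounds tend to $T$ as $t\to0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Given distinct triples $(\sigma,k,j)$ and $(\sigma',k',j')$, consider the set
of $t>0$ for which $E_{k,j}^\sigma(t)=E_{k',j'}^{\sigma'}(t)$.

If $(\sigma,k)\neq(\sigma',k')$, then by Proposition \ref{prop:branches} the
two sides are real-analytic functions on $\op0,\infty\cl$ with different
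limits at $0$. Hence the set is countable.

If $(\sigma,k)=(\sigma',k')$, then $j\neq j'$ and the set is empty. Indeed, a
common value $E$ would satisfy
\[
b_j^\sigma(E,t)\,=\,-a_k^\sigma(E,t)\,=\,b_{j'}^\sigma(E,t),
\]
contrary to \eqref{eqn:simple}.

The union $Z$ of these sets, over all pairs of distinct triples and both
boundary conditions, is therefore countable. If $t\notin Z$, then each $E$
satisfies \eqref{eqn:match} for at most one triple, and so by
Proposition \ref{prop:count} each eigenvalue of $\Omega_t$ is simple. Since
$\Omega_t$ is a dilate of $\Ecal_{\tanh t}$, both spectra of $\Ecal_h$ are
simple for every $h$ outside the countable set $\Ccal:=\{1\}\cup\tanh(Z)$.
\end{proof}

\end{document}
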